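\documentclass[a4paper]{jpconf}
\usepackage{amssymb,amsmath}
\begin{document}
\title{Natural mass degeneracies in models with three or more Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With two Higgs doublets, massive scalars can be degenerate without fine-tuning
only if an unbroken symmetry relates them. We prove that the same holds with
three doublets, for every Higgs family or generalised CP symmetry and every
pattern of spontaneous breaking, and we list the resulting models. In
particular, two charged scalars are naturally degenerate only if $S_3$ or CP4
is unbroken. For any larger number of doublets the statement is false: we
construct potentials in which two scalars, related by no unbroken symmetry,
have equal tree-level masses in an open region of parameters. We also find,
for any number of doublets, all the spectra that unbroken symmetries can
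enforce. Exactly two of them imply CP conservation.
\end{abstract}

\section{Introduction}
Additional Higgs doublets provide new sources of CP violation \cite{Lee} and
candidates for dark matter, at the price of many new couplings; see
ref.~\cite{Review} for a review. Symmetries are imposed to control these
couplings, and they often make some of the scalars degenerate in mass. It is
therefore of interest to know which degeneracies can occur without
fine-tuning, and what they reveal about the symmetries of the vacuum.

Haber, Ogreid, Osland and Rebelo \cite{HOOR,Talk} answered this question for
the two Higgs doublet model (2HDM). The only possibility is a neutral pair in
an inert doublet, with an unbroken U(1). For the three Higgs doublet model
(3HDM) they examined particular cases, namely the $S_3$ potential \cite{S3}
and the potential of Ivanov and Silva \cite{IS}, which has a CP symmetry of
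order four (CP4). The general case was left open.

The symmetry groups of the 3HDM potential have been classified
\cite{IV,VI,KOR1,KOR2}, and so have the breaking patterns of the finite ones
\cite{IN}. Spectra are known for many individual vacua \cite{DIK,KKM}. The
work closest to ours is that of Kun\v{c}inas, Osland and Rebelo \cite{KOR1},
who surveyed the models with an unbroken U(1) and their degenerate pairs. For
$N$ doublets, degeneracies of custodial origin were studied in
ref.~\cite{OOS}. These works derive degeneracies from given symmetries and
vacua. They do not exclude a degeneracy that follows from the relations among
couplings left by a \emph{spontaneously broken} symmetry. Such a degeneracy
would be a natural zeroth-order relation in the sense of
refs.~\cite{Weinberg,GP}. We show that this cannot happen for $N=3$ and that
it does happen for every $N\geq4$.

In section 2 we set up the problem, and determine the spectra enforced by
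unbroken symmetries together with their CP properties. Section 3 contains the
complete solution for three doublets. In section 4 we construct the models
with four or more doublets. Throughout, we consider the bosonic sector at tree
level, with no soft breaking terms.

\section{Symmetries and mass degeneracy in models with $N$ Higgs doublets}

\subsection{Natural and protected degeneracies}
Let $V$ be a renormalisable potential for the doublets
$\Phi_0,\dots,\Phi_{N-1}$, with a strictly positive quartic part. We write
\begin{equation}
x_i=\Phi_i^\dagger\Phi_i,\qquad K=\sum_i x_i,\qquad \omega=e^{2\pi i/3}.
\end{equation}
By a vacuum we mean a charge-conserving global minimum,
$\langle\Phi_i\rangle=(0,v_i)^T$ with $v\neq0$. Let $G$ be the group of all
Higgs family transformations $\Phi\to U\Phi$ and generalised CP (GCP)
transformations $\Phi\to U\Phi^*$, with $U$ unitary, that preserve $V$. Let
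$\mathcal P_G$ be the space of all $G$-invariant renormalisable potentials,
constants included. Since an overall phase can be removed by a hypercharge
rotation, the unbroken group is
\begin{equation}
\Gamma=\{g\in G:\ gv=v\}.
\end{equation}
CP is conserved if $\Gamma$ contains a GCP transformation. In a Higgs basis,
$H_0=v^\dagger\Phi/|v|$ carries the vacuum expectation value (vev), and
$H_1,\dots,H_{N-1}$ correspond to $v^\perp=\{\xi:\ v^\dagger\xi=0\}$.

The neutral components $z\in\mathbb C^N$ form a real vector space with scalar
product ${\rm Re}\,\xi^\dagger\xi'$. Their mass matrix is proportional to the
Hessian of $V(z)$, and $iv$ is the Goldstone direction. The charged mass
matrix is a Hermitian matrix on $v^\perp$. A \emph{level} $E$ is an eigenspace
of one of these matrices with $m^2>0$. Its multiplicity is its real dimension
in the neutral case and its complex dimension in the charged case. Massless
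states are left out, because Goldstone bosons are degenerate for a different
reason.

A level is \emph{protected} if it has no proper non-zero $\Gamma$-invariant
subspace (real in the neutral case, complex in the charged case). A level of
multiplicity at least two is \emph{natural} if the following two conditions
hold:
\begin{enumerate}
\item as $V'\in\mathcal P_G$ tends to $V$, it has vacua that tend to $v$;
\item for $V'\in\mathcal P_G$ close to $V$, the level remains unsplit at every
vacuum of $V'$ close to $v$.
\end{enumerate}
Thus neither the vacuum nor the degeneracy needs any tuning beyond the
symmetries of $V$, whether broken or not. If these conditions hold when only a
subgroup of $G$ is imposed, they also hold for $G$.

Degeneracies between a charged and a neutral scalar need not be considered.
The U($N$) invariant $\sum_{i<j}(x_ix_j-|\Phi_i^\dagger\Phi_j|^2)\geq0$ shifts
all the charged masses and none of the neutral ones.

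\subsection{Tests for a natural degeneracy}
A natural level $E$ must pass three tests.

\smallskip\noindent
(T1) \emph{If $Q\in\mathcal P_G$ is non-negative and vanishes at $v$, then the
mass matrix of $Q$, restricted to $E$, is a multiple of the identity.}

Indeed, $v$ is still a vacuum of $V+\epsilon Q$ for $\epsilon>0$, and
first-order degenerate perturbation theory applies. In particular, a mass
matrix of rank one must vanish on $E$. This gives the second test.

\smallskip\noindent
(T2) \emph{Let $q$ be a real bilinear plus a constant, with $q(v)=0$ and
$q^2\in\mathcal P_G$. If $E$ is neutral, it is orthogonal to the gradient of
$q$ at $v$.}

\smallskip\noindent
(T3) \emph{Let $\Pi$ be the orthogonal projector onto a $G$-invariant complex
subspace. If $E$ is neutral, $|\Pi\xi|^2/|\xi|^2$ is constant on $E$.}

To see this, put $R=1+\epsilon\Pi$. The potential $V(R\Phi)$ belongs to
$\mathcal P_G$ and has the vacuum $R^{-1}v$. The neutral mass matrix $M^2$ is
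replaced by $RM^2R$, and the first-order change of its quadratic form on $E$
is $2\epsilon m^2|\Pi\xi|^2$.

\smallskip
The following consequences will be used repeatedly.

\smallskip\noindent
(a) \emph{A natural neutral level lies in $v^\perp$.} It is orthogonal to $iv$
because it is massive, and to $v$ by (T2) with $q=K-|v|^2$. Its members
therefore have no tree-level coupling to $WW$ or $ZZ$. For no value of $N$ can
the observed Higgs boson have a naturally degenerate partner.

\smallskip\noindent
(b) \emph{If $\Phi_i$ spans a $G$-invariant complex line and $v_i\neq0$, a
natural neutral level has no $z_i$ component.} By (T2) with $q=x_i-|v_i|^2$,
this component is a real multiple of $iv_i$. The form $|\xi_i|^2$ then has
rank at most one on $E$, and it vanishes by (T3).

\smallskip\noindent
(c) \emph{If $G$ preserves the line $\mathbb Cv$, every natural level is
protected.} Suppose that $E$ has a proper invariant subspace with orthonormal
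basis $f_a$, and put $H(f)=f^\dagger\Phi$. In the neutral and charged cases
take, respectively,
\begin{equation}
Q=\sum_a\big[{\rm Re}\,H_0^\dagger H(f_a)\big]^2,\qquad
Q=\sum_a\big[H_0^\dagger H_0\,H(f_a)^\dagger H(f_a)-|H_0^\dagger H(f_a)|^2\big].
\end{equation}
The relevant mass matrix is proportional to the projector onto the subspace,
in contradiction with (T1).

\subsection{Spectra enforced by unbroken symmetries}
We define two kinds of block, each with the particle content of $d$ doublets.
A block ${\rm R}_d$ has one charged level of multiplicity $d$ and two neutral
levels of multiplicity $d$. A block ${\rm C}_d$ has one charged level of
multiplicity $d$ and one neutral level of multiplicity $2d$.

\smallskip\noindent
{\bf Result 1.} \emph{If all physical scalars lie in protected levels, the
multiplicities are those of one neutral scalar together with a collection of
blocks whose sizes $d$ add up to $N-1$. Every such collection occurs, with all
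its degeneracies natural. Every one is compatible with CP violation, except
for the single block ${\rm C}_1$ when $N=2$ and the single block ${\rm C}_2$
when $N=3$.}

\smallskip
The first assertion is an application of the theory of unitary and antiunitary
symmetries \cite{Wigner,Dyson}, and the argument is short. The charged levels
decompose $v^\perp$ into minimal $\Gamma$-invariant complex subspaces. Let $L$
be one of them, with complex dimension $d$. Either $L$ is irreducible over the
reals, or it has a proper minimal invariant real subspace $F$. In the second
case $iF$ is also invariant and irreducible. Since $F\cap iF$ and $F+iF$ are
invariant complex subspaces, $L=F\oplus iF$. The two cases give ${\rm C}_d$
and ${\rm R}_d$. The neutral levels form another decomposition of
$\mathbb Rv\oplus v^\perp$ into real irreducible representations, so they have
the same dimensions.

To realise a collection, divide $H_1,\dots,H_{N-1}$ into blocks $B$ and take
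\begin{align}
V_0={}&\lambda(H_0^\dagger H_0-|v|^2)^2
+\lambda\Big(\sum_{i\geq1}H_i^\dagger H_i\Big)^2\nonumber\\
&+\sum_B\sum_{i\in B}\Big[m_B^2H_i^\dagger H_i
+\alpha_B({\rm Re}\,H_0^\dagger H_i)^2+\beta_B({\rm Im}\,H_0^\dagger H_i)^2\Big].
\label{V0}
\end{align}
The coefficients are positive and generic, except that $\alpha_B=\beta_B$ for
blocks of type C. The squared masses in a block are $m_B^2$ for the charged
scalars, and $m_B^2+\alpha_B|v|^2$ and $m_B^2+\beta_B|v|^2$ for the neutral
ones. They are protected by O($d$) or U($d$). Up to gauge transformations the
vacuum is unique and has a positive Hessian. It therefore stays invariant
under small symmetric perturbations, and the degeneracies are natural.

If there are $a_d$ blocks ${\rm R}_d$ and $b_d$ blocks ${\rm C}_d$, they
contribute $a_d+b_d$ charged levels and $2a_d+b_{d/2}$ neutral levels of
multiplicity $d$, where $b_{d/2}=0$ for odd $d$. These numbers determine $a_d$
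and $b_d$ recursively. The spectra are thus labelled by pairs of partitions of
total size $N-1$, and there are $2,5,10,20,36$ of them for $N=2,\dots,6$.

\subsection{CP properties}
The first exception in Result 1 is the U(1)-symmetric inert 2HDM, which has
real coefficients. The second is treated in section 3.4. For all other
collections we take $V=V_0+\epsilon W$, where $\epsilon$ is small and $W$ is a
quartic term of at least third order in $H_1,\dots,H_{N-1}$. The vacuum and
the masses are unchanged. An unbroken GCP transformation preserves every
level, so it preserves $V_0$ and $W$ separately. It is enough to choose $W$ on
one or two blocks, so that it excludes such a transformation and keeps the
levels protected.

\smallskip\noindent
\emph{There is a block ${\rm R}_d$.} Let $f_a\in\mathbb R^d$ be the vertices
of a regular simplex centred at the origin. For $d=1$ take instead the single
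vector $f=1$. For any doublet $\Psi$ define
\begin{equation}
\tau(\Psi;H)=\sum_a\big[\Psi^\dagger H(f_a)\big]\big[H(f_a)^\dagger H(f_a)\big].
\end{equation}
This has real coefficients, and it is non-zero since
$\sum_a(f_a\cdot f_1)^3>0$. Take $W=e^{i\pi/4}\tau(H_0;H)+{\rm h.c.}$ For
$d\geq2$ the permutations of the vertices protect the levels. An unbroken GCP
transformation acts on the block as $H\to OH^*$, with $O$ real and orthogonal.
Invariance of $W$ would require $\tau(H_0;OH)=i\tau(H_0;H)$, which is
impossible for real coefficients.

\smallskip\noindent
\emph{There is a block ${\rm C}_d$ with $d\geq3$.} Let $\mathsf Z$ and
$\mathsf X$ be the clock and shift matrices,
$(\mathsf Zz)_j=e^{2\pi ij/d}z_j$ and $(\mathsf Xz)_j=z_{j+1}$. With distinct
positive $\kappa_j$, take
\begin{equation}
W=\kappa_1|H^\dagger\mathsf ZH|^2+\kappa_2|H^\dagger\mathsf XH|^2
+\kappa_3|H^\dagger\mathsf{XZ}H|^2 .
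\end{equation}
The levels are protected by $\mathsf Z$, $\mathsf X$ and the overall phase of
the block. Regard $W$ as a quadratic form in the bilinears. An antiunitary
symmetry $g$ preserves its eigenspaces, and hence the span of $D$ and
$D^\dagger$ for each of $D=\mathsf Z,\mathsf X,\mathsf{XZ}$.

If $g\mathsf Zg^{-1}=\alpha\mathsf Z+\beta\mathsf Z^\dagger$, the map
$\zeta\mapsto\alpha\zeta+\beta\zeta^*$ permutes the vertices of a regular
$d$-gon. It is then a rotation or a reflection, so $\alpha\beta=0$. Thus
$g\mathsf Zg^{-1}\propto\mathsf Z^{\pm1}$, and likewise
$g\mathsf Xg^{-1}\propto\mathsf X^{\pm1}$. The third eigenspace forces the two
signs to agree. Hence $g$ leaves unchanged the commutator
$\mathsf{XZX}^{-1}\mathsf Z^{-1}=e^{2\pi i/d}$. This is impossible, since $g$
is antiunitary and $d\geq3$.

\smallskip\noindent
\emph{There are at least two blocks, all of type ${\rm C}_1$ or ${\rm C}_2$.}
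If one of them is a single doublet $\Psi$, let $H$ denote another and take
\begin{equation}
W=W_1(\Psi;H)\equiv\sum_i(\Psi^\dagger H_i)^2+e^{i\pi/4}\tau(\Psi;H)+{\rm h.c.}
\end{equation}
The levels are protected by the common phase of $\Psi$ and $H$ and by the
symmetries of the simplex. Using this phase, we may assume that a GCP symmetry
sends $\Psi$ to $\Psi^*$. The first term then forces $H\to OH^*$ with $O$
real, and the second term excludes this as before.

If there are instead two blocks ${\rm C}_2$, with fields $\Psi_{1,2}$ and
$H_{1,2}$, take
\begin{equation}
W=\sum_{i=1,2}\big[W_1(\Psi_i;H_i)+(\Psi_i^\dagger\Psi_i)^2+(H_i^\dagger H_i)^2\big].
\end{equation}
The levels are protected by the phases of the two pairs $(\Psi_i,H_i)$ and by
their interchange. The last two terms force a GCP symmetry to permute the
fields of each block, up to phases, and the mixed terms force the two
permutations to agree. Combining it with the interchange if necessary, we
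obtain a GCP symmetry of $W_1(\Psi_1;H_1)$ of the kind just excluded.

\section{The case of three Higgs doublet models. Complete classification}

{\bf Result 2.} \emph{In the 3HDM every natural level is protected. Such a
level exists only if, in some Higgs basis, $\Gamma$ contains one of the
symmetries of Table 1. In particular, the two charged scalars are naturally
degenerate only if $S_3$ or CP4 is unbroken.}

\begin{table}[h]
\caption{Unbroken symmetries that give natural degeneracies in the 3HDM, and
the multiplicities that they enforce. The angle $\theta$ is arbitrary. The
group $S_3$ is generated by ${\rm diag}(\omega,\omega^2)$ and
$H_1\leftrightarrow H_2$, and CP4 is
$(H_0,H_1,H_2)\to(H_0^*,iH_2^*,-iH_1^*)$. The last row is a special case of
the third and seventh, and is the only source of a neutral quartet.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
symmetry on $(H_1,H_2)$ & charged & neutral & CP\\
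\hline
${\rm diag}(1,e^{i\theta})$ & $1+1$ & $2+1+1+1$ & can be violated\\
${\rm diag}(-1,i)$ & $1+1$ & $2+1+1+1$ & real Higgs basis\\
\hline
${\rm diag}(e^{i\theta},e^{i\theta})$ & $1+1$ & $2+2+1$ & can be violated\\
${\rm diag}(i,-i)$ & $1+1$ & $2+2+1$ & real Higgs basis\\
${\rm diag}(\omega,\omega^2)$ & $1+1$ & $2+2+1$ & can be violated\\
\hline
$S_3$ & $2$ & $2+2+1$ & can be violated\\
CP4 & $2$ & $2+2+1$ & conserved\\
\hline
CP4 and ${\rm diag}(e^{i\theta},e^{i\theta})$ & $2$ & $4+1$ & real Higgs basis\\
\hline
\end{tabular}
\end{center}
\end{table}

Let $E$ be a natural level. By (c) we may assume that $G$ does not preserve
$\mathbb Cv$. Under $G$, including its GCP elements, $\mathbb C^3$ decomposes
as $1+1+1$, as $1+2$, or not at all.

In the first two cases $E$ cannot be charged. Let $\Phi_0$ span an invariant
line, so that $(v_1,v_2)\neq0$. The invariant
$Q=x_1x_2-|\Phi_1^\dagger\Phi_2|^2\geq0$ vanishes at $v$. Its charged mass
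term, $|v_1\Phi_2^+-v_2\Phi_1^+|^2$, has rank one on $v^\perp$, so (T1) fails.
We therefore take $E$ to be neutral in sections 3.1 and 3.2.

\subsection{Three one-dimensional representations}
Each $\Phi_i$ spans an invariant line, and at least two vevs are non-zero. By
(b), we may label the fields so that $v=(v_0,v_1,0)$ with $v_0v_1\neq0$, and
$E$ is the complex $z_2$ plane.

Suppose that $p=(\Phi_a^\dagger\Phi_2)(\Phi_b^\dagger\Phi_2)$, with
$a,b\in\{0,1\}$, is invariant under the unitary elements of $G$. All GCP
elements then map $p$ to the same multiple of $p^*$, so
${\rm Re}(e^{i\delta}p)$ is $G$-invariant for some $\delta$. The invariant
$Q=Kx_2+{\rm Re}(e^{i\delta}p)$ is non-negative and splits $E$, contrary to
(T1).

Hence no such $p$ is invariant under the unitary elements, and neither is
$\Phi_a^\dagger\Phi_2$. The only terms of $V$ that can depend on the phase of
$\Phi_2$ are then
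\begin{equation}
\alpha(\Phi_0^\dagger\Phi_2)(\Phi_0^\dagger\Phi_1)
+\beta(\Phi_1^\dagger\Phi_2)(\Phi_1^\dagger\Phi_0)+{\rm h.c.}
\end{equation}
Since $E$ is an eigenspace, $z_2$ does not mix with $z_0$ or $z_1$. But
$\partial^2V/\partial z_1\partial z_2=\alpha v_0^{*2}$ and
$\partial^2V/\partial z_0\partial z_2=\beta v_1^{*2}$, so $\alpha=\beta=0$.
The rephasing of $\Phi_2$ is an unbroken symmetry, and it protects $E$.

\subsection{A one-dimensional and a two-dimensional representation}
Suppose that a closed group of symmetries of $V$ preserves the line of
$\Phi_0$ and acts irreducibly on $(\Phi_1,\Phi_2)$. Put
$r_a=\sum_{i,j=1,2}\Phi_i^\dagger(\sigma_a)_{ij}\Phi_j$. We first show that,
in a suitable basis,
\begin{align}
V={}&V_{\rm U(2)}+\sum_{a,b=1}^3\Lambda_{ab}r_ar_b
+\Big\{s\,(\Phi_0^\dagger\Phi_1)(\Phi_0^\dagger\Phi_2)\nonumber\\
&+t\,\big[(\Phi_0^\dagger\Phi_1)(\Phi_2^\dagger\Phi_1)
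+(\Phi_0^\dagger\Phi_2)(\Phi_1^\dagger\Phi_2)\big]+{\rm h.c.}\Big\},
\label{normal}
\end{align}
where $V_{\rm U(2)}$ is U(2)-invariant and $\Lambda$ is real, symmetric and
traceless. Moreover, if $(s,t)\neq(0,0)$ the group permutes the lines of
$\Phi_1$ and $\Phi_2$, so that $r_3^2$ is invariant. If $t\neq0$, then
$\Lambda$ is axially symmetric about the third axis.

Use hypercharge to normalise the elements so that $\Phi_0$ goes to $\Phi_0$ or
$\Phi_0^*$. Call the resulting group $\hat G$, and its unitary subgroup
$\hat G_0$. By irreducibility, coefficients with a single index $i\in\{1,2\}$
vanish, and invariant Hermitian $2\times2$ matrices are multiples of the
identity. Apart from the first two terms of eq.~\eqref{normal}, there remain
only
\begin{equation}
S_{ij}(\Phi_0^\dagger\Phi_i)(\Phi_0^\dagger\Phi_j)
+T_{ijk}(\Phi_0^\dagger\Phi_i)(\Phi_j^\dagger\Phi_k)+{\rm h.c.}
\end{equation}
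Let $T=0$. The matrix $S$ is symmetric and $S^\dagger S$ is a multiple of the
identity, so a change of basis makes $S\propto\sigma_1$. If $S\neq0$, its two
null lines are the coordinate lines, and the group permutes them.

Let $T\neq0$. Then $\hat G_0$ contains no multiple of the identity other than
$1$. It is not trivial, since a single antiunitary involution has an invariant
line. If $\hat G_0\cap{\rm SU}(2)$ is non-trivial, call it $A$; it is cyclic,
being a closed subgroup of SU(2) without $-1$. Otherwise $\hat G_0$ is abelian
and we put $A=\hat G_0$.

In both cases $A$ is abelian and normal in $\hat G$, and acts with distinct
characters $\chi_1,\chi_2$ on two orthogonal lines. The group permutes these
lines and some element exchanges them, so neither character is trivial. The
monomials in $T$ have the characters $\chi_1$, $\chi_2$, $\chi_1^2/\chi_2$ and
$\chi_2^2/\chi_1$. Only the last two can occur. Their coefficients have the
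same modulus and can be made equal by rephasing. It follows that $A$ is
generated by ${\rm diag}(\omega,\omega^2)$, which gives the stated forms of
$S$ and $\Lambda$. This proves eq.~\eqref{normal}.

We now apply it to $G$. Write $v=(v_0,w)$ with $w=(w_1,w_2)\neq0$. Let
$w^\perp$ be the complex line orthogonal to $w$ in the $(z_1,z_2)$ space, and
let $n$ be the unit vector along $r(w)$.

If $s=t=0$, or if $v_0=0$, a change in the direction of $w$ affects only the
$\Lambda$ term. Then $n$ is a principal axis of $\Lambda$. The eigenvalues of
the Hessian on $w^\perp$ are proportional to the differences between the other
two eigenvalues of $\Lambda$ and the one along $n$. In these cases,
\begin{equation}
E=w^\perp\quad\Longrightarrow\quad
\Lambda\mbox{ is non-zero and axially symmetric about }n.
\label{axial}
\end{equation}
If $s=t=0$, the rephasing of $w^\perp$ is then an unbroken symmetry, and it
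protects $E$.

\smallskip\noindent
\emph{The case $v_0\neq0$.} By (a) and (b), $E=w^\perp$. Since $E$ does not
mix with $z_0$, the vectors $\partial^2V/\partial z_0^*\partial z_i^*$ and
$\partial^2V/\partial z_0\partial z_i^*$ ($i=1,2$) are parallel to $w$. The
first condition gives $t(w_1^3-w_2^3)=0$. For $t=0$, the second gives
$s(|w_1|^2-|w_2|^2)=0$.

If $(s,t)\neq(0,0)$, we thus have $r_3(v)=0$. The gradient of $r_3$ is along
$(0,w_1,-w_2)\in E$, contrary to (T2). Hence $s=t=0$, and $E$ is protected.

\smallskip\noindent
\emph{The case $v_0=0$, $t\neq0$.} Stationarity in $z_0$ requires
$w_1^2w_2^*+w_2^2w_1^*=0$. Suppose that $w_1w_2\neq0$. The potential is
constant on the circle $(0,e^{i\theta}w_1,e^{-i\theta}w_2)$, so the diagonal
element of the Hessian along its tangent vanishes. The element that mixes this
tangent with $z_0$ is proportional to $tw_1^2w_2^*\neq0$. This is impossible
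at a minimum.

We may therefore take $w_2=0$. The symmetry ${\rm diag}(\omega^2,1,\omega)$ is
unbroken and has no invariant real line in $v^\perp$. Hence $E$ is either a
protected pair or all of $v^\perp$. The latter is excluded by (T3), with $\Pi$
the projector onto $z_0$.

\smallskip\noindent
\emph{The case $v_0=0$, $t=0$.} The symmetry $\Phi_0\to-\Phi_0$ is unbroken,
so $E$ is the sum of its intersections with the $z_0$ plane and with
$w^\perp$. By (T3) it equals one of these two planes.

Let $E$ be the $z_0$ plane. Degeneracy requires $sw_1w_2=0$. If $s=0$, the
rephasing of $\Phi_0$ protects $E$. Otherwise we may take $w_2=0$. The third
axis is then a principal axis of $\Lambda$, so ${\rm diag}(i,1,-1)$ is an
unbroken symmetry, and it protects $E$.

Let $E=w^\perp$, where only $s\neq0$ remains to be considered. Denote the
third axis by $e_3$. If $n=\pm e_3$ we may take $w_2=0$, and by
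eq.~\eqref{axial} the symmetry ${\rm diag}(e^{i\theta},1,e^{2i\theta})$
protects $E$. Otherwise $n'=e_3-(e_3\cdot n)n$ is non-zero. The group $G$ acts
orthogonally on $r$ and preserves $e_3$ and $n$ up to sign, so it also
preserves $n'$ up to sign. Then $q=n'\cdot r$ vanishes at $v$ and has a
non-zero gradient in $E$, contrary to (T2).

\subsection{A three-dimensional representation}
If the unitary subgroup of $G$ preserved a line $\ell$, then $\ell$ and its
image under a GCP element would span a proper $G$-invariant subspace. The
unitary subgroup is therefore irreducible too.

We use here the known classification \cite{IV,VI,KOR1,KOR2}. If the full Higgs
family group of a 3HDM potential acts irreducibly, then modulo hypercharge it
is one of
\begin{equation}
A_4,\quad S_4,\quad {\rm SO}(3);\qquad
\Delta(54)/\mathbb Z_3,\quad\Sigma(36),\quad
[{\rm U}(1)\times{\rm U}(1)]\rtimes S_3,\quad{\rm PSU}(3).
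\end{equation}
The last four contain the $3\times3$ matrices $\mathsf Z$ and $\mathsf X$,
which generate $\Delta(27)$.

\smallskip\noindent
\emph{Potentials with $\Delta(27)$ symmetry.} These have the form
\begin{equation}
V=-\mu^2K+\lambda K^2+\sum_{k=0}^3a_k|\Phi^\dagger D_k\Phi|^2,\qquad
D_0=\mathsf Z,\quad D_k=\mathsf{XZ}^k\quad(k=1,2,3).
\end{equation}
Changes of basis realise all even permutations of the four invariants. Their
sum is U(3)-invariant, and $\sum_k|z^\dagger D_kz|^2=|z|^4$. Since an
eigenvector of $D_k$ saturates this sum with a single term, a vacuum has
$v^\dagger D_kv=0$ for every $a_k$ that is not minimal.

Up to a symmetry of $V$, the vacuum is an eigenvector of some $D_k$. This is
immediate if exactly one $a_k$ is minimal. If two are minimal, we may assume
$v^\dagger\mathsf Zv=v^\dagger\mathsf Xv=0$. The numbers $v_j^*v_{j+1}$ then
have equal moduli and zero sum. They are proportional to $\omega^{\pm j}$, so
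$v$ is an eigenvector of $D_1$ or $D_2$. If three are minimal, we may take
them to be $a_1,a_2,a_3$. All rephasings are then symmetries and the $|v_j|$
are equal, so $v$ is equivalent to an eigenvector of $\mathsf X$. If all four
are equal, the symmetry is U(3).

After a change of basis we thus have $v\propto(1,0,0)$. The symmetries
$\mathsf Z$ and $\Phi_1\leftrightarrow\Phi_2$ are unbroken. They protect the
charged pair, and they leave no real line in $v^\perp$ invariant. A neutral
$E$ is therefore a protected pair or all of $v^\perp$. The neutral mass term
on $v^\perp$ is
\begin{equation}
|v|^2\sum_{k=1}^3(a_k-a_0)\,|\omega^kz_1+z_2^*|^2 .
\end{equation}
A quartet requires $\sum_{k=1}^3a_k\omega^k=0$, that is, $a_1=a_2=a_3$. In
that case the separate rephasings of $\Phi_1$ and $\Phi_2$, together with
their interchange, protect it.

\smallskip\noindent
\emph{The groups $A_4$, $S_4$ and {\rm SO(3)}.} The potential is
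\begin{equation}
V=V_{\rm U(3)}+a\sum_jx_j^2
+{\rm Re}\Big[c\sum_j(\Phi_j^\dagger\Phi_{j+1})^2\Big],\qquad c\neq0,
\label{A4}
\end{equation}
with indices taken modulo 3. For $A_4$ and $S_4$, the coefficient $a$ can be
varied within $\mathcal P_G$. For SO(3) we have $c=2a$. The rephasing
$\Phi_j\to\omega^j\Phi_j$ multiplies $c$ by $\omega^2$, so we can arrange that
$c=-|c|e^{i\varphi}$ with $|\varphi|\leq\pi/3$.

The vacua of eq.~\eqref{A4} were found in ref.~\cite{DIK}, with the help of a
numerical construction of the orbit space. We give an analytic derivation.
For $|z|=1$ put $y_j=|z_j|^2$ and
$\theta_j=\varphi+2\arg(z_j^*z_{j+1})$, so that
$\sum_j\theta_j=3\varphi$ modulo $2\pi$. The direction of the vacuum maximises
$\rho P+Y$, where
\begin{equation}
\rho=\frac{2a}{|c|},\qquad P=\sum_jy_jy_{j+1},\qquad
Y=\sum_jy_jy_{j+1}\cos\theta_j .
\end{equation}
With $\rho_*=3-4\cos\varphi$, we claim that
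\begin{equation}
P\geq0,\qquad Y-P\leq0,\qquad \rho_*P+Y\leq1-\cos\varphi,\qquad P\leq\tfrac13 .
\label{ineq}
\end{equation}
Only the third inequality, for $\varphi\neq0$, needs a proof. With
$k=2|\sin(\varphi/2)|\leq1$, it reads
\begin{equation}
2\sum_jy_jy_{j+1}\Big[1-\frac{2}{k^2}\sin^2\frac{\theta_j}{2}\Big]\leq\sum_jy_j^2 .
\label{wolst}
\end{equation}
If one bracket is below $-1$, this follows from
$(y_j+y_{j+1}-y_{j+2})^2\geq0$. Otherwise, taking $|\theta_j|\leq\pi$, the
brackets are $\cos\gamma_j$, where $\gamma_j=\gamma(|\theta_j|)$ and
$\gamma(\theta)=2\arcsin[k^{-1}\sin(\theta/2)]$. This function is increasing
and convex, and $\gamma(|\varphi|)=\pi/3$. Since
$\sum_j|\theta_j|\geq3|\varphi|$, we get $\sum_j\gamma_j\geq\pi$. Lowering the
$\gamma_j$ until their sum is $\pi$ can only increase the left-hand side of
eq.~\eqref{wolst}. The difference of the two sides is then the squared length
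of a sum of three planar vectors, with lengths $y_j$ and mutual angles
$\pi-\gamma_j$ (Wolstenholme's inequality). This proves the claim.

In each of the ranges $\rho<-1$, $-1<\rho<\rho_*$ and $\rho>\rho_*$, a
positive combination of two consecutive inequalities in eq.~\eqref{ineq}
bounds $\rho P+Y$. Both are saturated at, respectively,
\begin{equation}
(1,0,0),\qquad (1,e^{i\alpha},0)\ \mbox{with}\ ce^{2i\alpha}=-|c|,\qquad(1,1,1).
\label{vacua}
\end{equation}
Every maximiser must then saturate both. In the first range $P=0$. In the
second $Y=P=\frac14$, and one $y_j$ vanishes because $\varphi\neq0$. In the
third the $y_j$ are equal, and $(z_j^2)$ lies in the top eigenspace of the
circulant Hermitian form $Y$. This space is spanned by at most two Fourier
modes, so equal moduli imply $z_j^2\propto\omega^{jl}$ for some $l$. Thus
eq.~\eqref{vacua} is complete, up to symmetries and the rephasing above.

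For fixed $c$ these are finitely many directions. For $A_4$ and $S_4$,
condition (i) therefore implies that $v$ has one of them, and keeps it when
$a$ is varied slightly. For SO(3), the direction enters $V(z)$ only through
$a|\sum_jz_j^2|^2$, so $v$ can be rotated to a multiple of $(1,1,1)$ or
$(1,i,0)$, with $c=2a$. We examine the three directions in turn.

At $(1,0,0)$, the sign changes of $\Phi_1$ and $\Phi_2$ are unbroken, and so
is $(\Phi_0,\Phi_1,\Phi_2)\to(\Phi_0^*,\Phi_2^*,\Phi_1^*)$. They protect the
charged pair and two neutral pairs. The neutral pairs have different masses
because $c\neq0$.

At $(1,1,1)$, the cyclic permutation is unbroken and has no invariant real
line in $v^\perp$, so neutral pairs are protected. The holomorphic part of the
neutral mass term on $v^\perp$ is proportional to
$(a+{\rm Re}\,c)\sum_j\xi_j^2$. A quartet requires $a+{\rm Re}\,c=0$. This
fails for SO(3), and in the other cases it is spoiled by varying $a$. The
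charged splitting is proportional to ${\rm Im}\,c$. If it vanishes, all
permutations are unbroken, and they protect the charged pair.

At $(1,e^{i\alpha},0)$, in units of $|v|^2$, the charged squared masses differ
by $a+\frac12|c|$. The neutral ones on $v^\perp$ are
\begin{equation}
2a+|c|,\qquad2|c|,\qquad-a+\tfrac12|c|\pm|c|\cos\tfrac{3\varphi}{2},
\end{equation}
where the last two belong to $z_2$. If $a$ can be varied, only these two can
be naturally degenerate, and this requires $c^3>0$. We may then take $c>0$ and
$v\propto(1,i,0)$. A rotation of $(\Phi_0,\Phi_1)$ by $\pi/2$, combined with a
hypercharge phase, is unbroken and multiplies $z_2$ by $\pm i$. It protects
the pair. For SO(3) the charged masses differ, and the neutral ones are
$4a,4a,0,0$. The massive pair is protected by the unbroken SO(2).

This completes the proof that every natural level of the 3HDM is protected.

\subsection{The list of models}
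It remains to derive Table 1. We work in a Higgs basis.

Suppose that $\Gamma$ acts irreducibly on $(H_1,H_2)$, as it must for a
charged pair. Then eq.~\eqref{normal} applies with $\Phi_i=H_i$. If $t\neq0$,
the potential has the $S_3$ symmetry of Table 1. If $t=0$, we make $s$ real by
rephasing. The CP4 transformation then preserves the $s$ term and sends $r$ to
$-r$, so it is a symmetry.

A protected neutral quartet requires $s=0$, since $s$ splits it. It also
requires $t=0$. Indeed, any transformation that permutes the two lines and
preserves the $t$ term also preserves
$t^2(H_0^\dagger H_1)(H_0^\dagger H_2)+{\rm h.c.}$, whose mass matrix has two
distinct eigenspaces in $v^\perp$. For $s=t=0$ we obtain the last row of the
table. An SU(2) rotation diagonalises $\Lambda$ and makes all coefficients
real. This establishes the second exception in Result 1.

Suppose now that $\Gamma$ preserves the lines of $H_1$ and $H_2$. Its unitary
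subgroup acts with characters $\chi_0=1$, $\chi_1$ and $\chi_2$. A protected
pair requires one of them, say $\chi_2$, to be non-real. A phase-dependent
monomial is allowed only if a corresponding relation $\chi_i^2=\chi_j^2$ or
$\chi_i^2=\chi_j\chi_k$ holds, with distinct indices.

If $\chi_1$ is real, the only possible relation involving $\chi_2$ is
$\chi_2^2=\chi_1$. If it fails we obtain the first row, and if it holds, the
second. If $\chi_1$ is not real, the possible relations are
\begin{equation}
\chi_1^2=\chi_2^2,\qquad\chi_1\chi_2=1,\qquad\chi_1^2=\chi_2,\qquad\chi_2^2=\chi_1 .
\end{equation}
If the first fails, all allowed monomials are invariant under
${\rm diag}(\omega,\omega^2)$. If it holds, the last two are impossible. We
then obtain ${\rm diag}(i,-i)$ if $\chi_1\chi_2=1$, and the common phase of
$H_1$ and $H_2$ otherwise. This proves Result 2.

Each symmetry in the table is present in one of the potentials \eqref{V0}, and
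stays unbroken under small perturbations that respect it. All the rows
therefore occur. The two $\mathbb Z_4$ potentials have just two
phase-dependent terms, whose coefficients can be made real by rephasing.
Section 2.4 supplies CP-violating examples for the first, third and sixth
rows. Small $\mathbb Z_3$-symmetric perturbations of the last example do so
for the fifth. The CP4 model has in general no real basis \cite{IS}.

As an application, consider the real $S_3$ potential discussed in
refs.~\cite{Talk,S3}, when $S_3$ and CP are its only symmetries. The only rows
that can be embedded in this group contain $\mathbb Z_3$. Natural degeneracies
thus occur only for the vacua $(0,0,w_S)$ and C-I-a,
$(\hat w_1,\pm i\hat w_1,0)$. The first has a charged pair and two neutral
pairs. The second has only the neutral pairs, because its unbroken group
preserves the line of the $S_3$ singlet.

\section{The case of four or more doublets. A natural degeneracy that is not protected}

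{\bf Result 3.} \emph{For every $N\geq4$ there are potentials with a natural
neutral level that is not protected.}

\smallskip
Label four doublets as $\Phi_{ab}$ with $a,b\in\{0,1\}$, and define
\begin{equation}
K_{\mu\nu}=\Phi^\dagger(\sigma_\mu\otimes\sigma_\nu)\Phi,\qquad\mu,\nu=0,\dots,3,
\end{equation}
where $\sigma_0=1$. We impose invariance under all the matrices
$\sigma_\mu\otimes\sigma_\nu$ and under $u\otimes u$, with
$u=(\sigma_1+\sigma_3)/\sqrt2$. Under the former, the sixteen bilinears
transform with sixteen different patterns of signs. The most general invariant
potential is therefore
\begin{equation}
V=-m^2K+\sum_{\mu,\nu}\lambda_{\mu\nu}K_{\mu\nu}^2,\qquad
\lambda_{\mu\nu}=\lambda_{\bar\mu\bar\nu},
\label{four}
\end{equation}
where the bar interchanges 1 and 3 and fixes 0 and 2. There are ten
independent quartic couplings.

Consider a vev in $\Phi_{00}$ alone. The symmetries $\sigma_3\otimes1$ and
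$1\otimes\sigma_3$ ensure stationarity in the other doublets, while
$u\otimes u$ is broken. The remaining condition is
$m^2=2|v|^2(\lambda_{00}+\lambda_{30}+\lambda_{03}+\lambda_{33})$. Take the
vev real, and write the neutral fluctuations as
$(\eta_{ab}+i\chi_{ab})/\sqrt2$. To first order, each $K_{\mu\nu}$ that
vanishes at $v$ is proportional to just one of these fields. The mass matrices
are therefore diagonal, with the entries given in Table 2.

\begin{table}[h]
\caption{Squared masses for the potential \eqref{four} with a vev in
$\Phi_{00}$, in units of $4|v|^2$.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
doublet & charged & $\eta$ & $\chi$\\
\hline
$\Phi_{00}$ & Goldstone &
$\lambda_{00}+\lambda_{30}+\lambda_{03}+\lambda_{33}$ & Goldstone\\
$\Phi_{10}$ & $-\lambda_{30}-\lambda_{33}$ &
$\lambda_{10}+\lambda_{13}-\lambda_{30}-\lambda_{33}$ &
$\lambda_{20}+\lambda_{23}-\lambda_{30}-\lambda_{33}$\\
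$\Phi_{01}$ & $-\lambda_{03}-\lambda_{33}$ &
$\lambda_{01}+\lambda_{31}-\lambda_{03}-\lambda_{33}$ &
$\lambda_{02}+\lambda_{32}-\lambda_{03}-\lambda_{33}$\\
$\Phi_{11}$ & $-\lambda_{30}-\lambda_{03}$ &
$\lambda_{11}+\lambda_{22}-\lambda_{30}-\lambda_{03}$ &
$\lambda_{12}+\lambda_{21}-\lambda_{30}-\lambda_{03}$\\
\hline
\end{tabular}
\end{center}
\end{table}

The broken symmetry imposes $\lambda_{10}=\lambda_{30}$,
$\lambda_{01}=\lambda_{03}$ and $\lambda_{13}=\lambda_{31}$. Hence, for all
values of the couplings,
\begin{equation}
m^2(\eta_{10})=m^2(\eta_{01})=4|v|^2(\lambda_{13}-\lambda_{33}).
\label{pair}
\end{equation}
No other two neutral entries coincide as functions of the ten couplings. For
generic couplings, an unbroken symmetry must therefore map each of the
non-degenerate states $\chi_{10}$ and $\chi_{01}$ to itself, up to a sign.
Since it is linear or antilinear, it does the same to $\eta_{10}$ and
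$\eta_{01}$. The level \eqref{pair} is not protected. This argument covers any
accidental Higgs family or GCP symmetry of $V$.

We must still show that this stationary point is the global minimum in an open
region of couplings. Start from $m^2>0$ and
\begin{equation}
\lambda_{00}=4\lambda>0,\qquad
\lambda_{30}=\lambda_{10}=\lambda_{03}=\lambda_{01}=\lambda_{33}=\lambda_{11}=-\lambda,
\label{point}
\end{equation}
with all other couplings zero. For any field configuration, including those
that break charge, the ratios $k_{\mu\nu}=K_{\mu\nu}/K$ are the expectation
values of $\sigma_\mu\otimes\sigma_\nu$ in a $4\times4$ density matrix. If two
of these matrices anticommute, their squared expectation values add up to at
most one. Therefore
\begin{equation}
\Sigma\equiv(k_{30}^2+k_{10}^2)+(k_{03}^2+k_{11}^2)+(k_{33}^2+k_{01}^2)\leq3,
\end{equation}
and $V=-m^2K+\lambda K^2(4-\Sigma)\geq-m^2K+\lambda K^2$.

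Equality requires $k_{30}^2+k_{10}^2=1$. Since $\Sigma$ is symmetric in the
two tensor factors, it also requires $k_{03}^2+k_{01}^2=1$. The density matrix
is then a product of pure states, and
$\Sigma=2+k_{30}^2k_{03}^2+k_{10}^2k_{01}^2$. This equals 3 only for the four
coordinate directions and their images under $u\otimes u$. These eight vacua
are related by the imposed symmetries.

At the point \eqref{point}, all the physical entries of Table 2 are positive
and the quartic potential is strictly positive. For all nearby couplings, the
global minima are thus the unique continuations of these eight vacua, and one
of them lies along $\Phi_{00}$. Choosing generic couplings in this
neighbourhood proves Result 3 for $N=4$. For $N>4$, add $N-4$ doublets, each
with its own U(1) symmetry, a generic positive mass term and a positive
quartic self-coupling. They acquire no vev. Every invariant term that contains
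them is at least quadratic in them, so Table 2 is unaffected.

The form of eq.~\eqref{four} is fixed by a symmetry of the bosonic Lagrangian.
The equality \eqref{pair} of the running masses is consequently preserved by
the renormalisation group to all orders, and any splitting of the pole masses
is finite. We have not computed this splitting.

The pair can be distinguished from a protected one by its gauge couplings. If
a protected pair $E$ is the only degenerate neutral level, then $iE$ is also
irreducible, and so $iE=E$. Its two members then form the neutral component of
one doublet, and couple to the $Z$ with full strength. In contrast, the
tree-level coupling $Z\eta_{10}\eta_{01}$ vanishes.

\section{Conclusions}
A natural degeneracy of massive scalars always signals an unbroken symmetry
that relates them if there are two or three Higgs doublets, and it need not do
so for any larger number. For three doublets Table 1 is exhaustive. In
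particular, the $S_3$ and CP4 potentials, which served as examples in
ref.~\cite{Talk}, account for every natural degeneracy of charged scalars once
complex couplings are allowed. For any number of doublets, the spectra
enforced by unbroken symmetries are built from the blocks ${\rm R}_d$ and
${\rm C}_d$. Their multiplicities guarantee CP conservation in only two cases,
the neutral pair of the 2HDM and the neutral quartet of the 3HDM. The
classification of the natural but unprotected degeneracies for $N\geq4$
remains open.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Lee} Lee T D 1973 {\it Phys. Rev.} D {\bf 8} 1226
\bibitem{Review} Branco G C, Ferreira P M, Lavoura L, Rebelo M N, Sher M and
Silva J P 2012 {\it Phys. Rept.} {\bf 516} 1
\bibitem{HOOR} Haber H E, Ogreid O M, Osland P and Rebelo M N 2019
{\it JHEP} {\bf 01} 042 (arXiv:1808.08629)
\bibitem{Talk} Haber H E, Ogreid O M, Osland P and Rebelo M N 2019
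Implications of symmetries in the scalar sector, contribution to the
Proceedings of DISCRETE 2018
\bibitem{S3} Emmanuel-Costa D, Ogreid O M, Osland P and Rebelo M N 2016
{\it JHEP} {\bf 02} 154
\bibitem{IS} Ivanov I P and Silva J P 2016 {\it Phys. Rev.} D {\bf 93} 095014
(arXiv:1512.09276)
\bibitem{IV} Ivanov I P and Vdovin E 2013 {\it Eur. Phys. J.} C {\bf 73} 2309
\bibitem{VI} de Medeiros Varzielas I and Ivanov I P 2019 {\it Phys. Rev.} D
{\bf 100} 015008 (arXiv:1903.11110)
\bibitem{KOR1} Kun\v{c}inas A, Osland P and Rebelo M N 2024 {\it JHEP}
{\bf 11} 086 (arXiv:2408.02728)
\bibitem{KOR2} Kun\v{c}inas A, Osland P and Rebelo M N 2025 Systematic
analysis of 3HDM symmetries (arXiv:2512.07657)
\bibitem{IN} Ivanov I P and Nishi C C 2015 {\it JHEP} {\bf 01} 021
(arXiv:1410.6139)
\bibitem{DIK} Degee A, Ivanov I P and Keus V 2013 {\it JHEP} {\bf 02} 125
(arXiv:1211.4989)
\bibitem{KKM} Keus V, King S F and Moretti S 2014 {\it JHEP} {\bf 01} 052
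(arXiv:1310.8253)
\bibitem{OOS} Olaussen K, Osland P and Solberg M A 2011 {\it JHEP} {\bf 07}
020 (arXiv:1007.1424)
\bibitem{Weinberg} Weinberg S 1972 {\it Phys. Rev. Lett.} {\bf 29} 388
\bibitem{GP} Georgi H and Pais A 1974 {\it Phys. Rev.} D {\bf 10} 539
\bibitem{Wigner} Wigner E P 1959 {\it Group Theory and its Application to the
Quantum Mechanics of Atomic Spectra} (New York: Academic Press)
\bibitem{Dyson} Dyson F J 1962 {\it J. Math. Phys.} {\bf 3} 1199
\end{thebibliography}
\end{document}
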